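\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\mcO{\mathcal{O}}
\def\X{\mathcal{X}}
\def\N{\mathcal{N}}
\def\PP{\mathbb{P}}
\def\lra{\longrightarrow}
\def\ord{\operatorname{ord}}
\def\Spec{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title{The Petri theorem for Du Val curves by induction on the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbarello, Bruno, Farkas and Sacc\`a proved that, for a $3g$-general set of nine points, a general plane curve of degree $3g$ with multiplicity $g$ at eight of the points and $g-1$ at the ninth is Brill-Noether-Petri general. We give a short, self-contained proof by induction on $g$, without Lazarsfeld-Mukai bundles, Gaussian maps or limit linear series. It requires only that the sum of the nine points, on the cubic through them, is not a torsion point of order at most $g$.
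\end{abstract}

\maketitle

\section{Introduction.}

A smooth curve $C$ is \emph{Brill-Noether-Petri general} if
$$\mu_{0,L}:H^0(C,L)\otimes H^0(C,\omega_C\otimes L^{-1})\lra H^0(C,\omega_C)$$
is injective for all line bundles $L$. Gieseker \cite{Gie} proved that a general curve of genus $g$ has this property, and other proofs were found by Eisenbud-Harris \cite{EH}, Welters \cite{Wel} and Lazarsfeld \cite{Laz}. Arbarello, Bruno, Farkas and Sacc\`a \cite{ABFS} located such curves, in every genus, in an explicit linear system of plane curves. Their proof uses Nagata's and Harbourne's results on rational surfaces \cite{Nag}, \cite{Har}, shows that the Lazarsfeld-Mukai bundles are simple, and passes from simplicity to the Petri condition by Pareschi's computation with the Gaussian map \cite{Par}. A second proof in \cite{ABFS} rests on \cite{EH} and applies only to an unspecified open set of configurations. In this note we prove their theorem by comparing orders of vanishing of differentials.

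\vskip 3pt

Let $p_1,\dots,p_9$ be distinct smooth points of an integral complex plane cubic. Let $S$ be the blow-up of $\PP^2$ at these points, $\ell$ the class of a line, $E_1,\dots,E_9$ the exceptional curves, and $J\in|-K_S|$ the proper transform of the cubic. Put $E:=E_9$, so that $J^2=0$ and $J\cdot E=1$. The \emph{Du Val curves} of genus $g$ are the members of
$$L_g:=\bigl|3g\ell-gE_1-\cdots-gE_8-(g-1)E_9\bigr|=|gJ+E|.$$
(In \cite{ABFS} the base point of $L_g$ is also blown up, which does not change the smooth members.) We set $\eta:=\mcO_J(J)$ and consider, for $g\geq1$, the condition
\begin{equation}\tag{$H_g$}
\eta^{m}\not\cong\mcO_J\quad\text{for } m=1,\dots,g.
\end{equation}

\begin{theorem}\label{main}
If $(H_g)$ holds, a general member of $L_g$ is a smooth Brill-Noether-Petri general curve of genus $g$.
\end{theorem}

Every $3g$-general set of points satisfies $(H_g)$, by Lemma \ref{halphen}. Hence Theorem \ref{main} contains the main result of \cite{ABFS} (Theorems 1.2 and 3.2 there), and shows that its hypothesis on $(-2)$-curves can be dropped.

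The idea is as follows. The system $L_g$ contains the curves $D+J$, with $D\in L_{g-1}$. Let $C$ degenerate to such a curve. For suitable bases $s_i$ of $H^0(L)$ and $\theta_j$ of $H^0(\omega_C\otimes L^{-1})$, the products $s_i\theta_j$ specialize to differentials on $D$. Because these form a matrix of rank one, \emph{at most one of them acquires a pole}. The others are independent by induction, and the one with a pole is independent of them. To make the induction close up, we allow poles at a marked point from the start.

\vskip 3pt

The closest earlier works are \cite{FT} and \cite{Pfl}. The induction through $D+J$ is due to Farkas and Tarasca \cite{FT}. They combined it with limit linear series to obtain the pointed Brill-Noether theorem for Du Val curves, a statement about dimensions that does not give the Petri condition. The property we carry through the induction is the one-point case of Pflueger's coupled Petri condition \cite{Pfl}, and a one-point Petri map appears already in \cite{CHT}. Building on \cite{EH} and \cite{Wel}, Pflueger shows that his condition passes from the components of a chain of smooth curves to a smoothing. Proposition \ref{tail} is a statement of the same kind, and the bases in its Step 2 are the compatible bases of \cite{EH}. What we add is Steps 1 and 3, in which the line bundle $L$ is never extended across the singular fibre and only differentials are. As a result we need no resolution after base change and no orders of vanishing of tensors. The argument also allows $J$ to be singular, and it allows $\eta$ to be torsion of any order greater than $g$, as the full statement of \cite{ABFS} requires.

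\vskip 3pt

The proof of Theorem \ref{main} is complete at the end of Section 3. The last two sections recover two complements from \cite{ABFS}. The first is asserted in the abstract of the arXiv version of that paper.

\begin{theorem}\label{every}
If $(H_g)$ holds, no smooth member of $L_g$ carries a linear series with negative Brill-Noether number.
\end{theorem}

\begin{cor}\label{rational}
For the nine rational points of Section 5, Theorems \ref{main} and \ref{every} apply to all $g$. In particular, smooth Brill-Noether-Petri general curves over $\mathbb Q$ exist in every genus.
\end{cor}

\section{Preliminaries}

We first compare hypotheses. In \cite{ABFS} the cubic is taken to be smooth. In any case, the conditions \cite[(2.1)]{ABFS} exclude three of the points on a line, six on a conic, and eight on a cubic singular at one of them, so the cubic is integral and smooth at the $p_i$. Of the remaining conditions defining a $3g$-general set we use only two: the cubic through the points is unique, and for $2\leq m\leq g$ no curve of degree $3m$ has $m$-fold points at the $p_i$ and no other singularities.

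\begin{lem}\label{halphen}
A $3g$-general set satisfies $(H_g)$.
\end{lem}
\begin{proof}
Suppose $\eta$ has order $m\leq g$. Since $H^1(S,\mcO_S)=0$ and $H^1(J,\eta^i)=0$ for $0<i<m$, we have $H^1(S,\mcO_S((m-1)J))=0$. So a nowhere vanishing section of $\eta^m$ lifts to $S$, and $|mJ|$ is base point free. By Bertini's theorem a general member is smooth. Its image in $\PP^2$ has degree $3m$, multiplicity $m$ at each $p_i$, and no other singularities. This violates one of the two conditions above.
\end{proof}

For $n\geq0$ the line bundle $\mcO_J(nJ+E)$ has degree one. Thus it has no $H^1$, and it has one section up to scalars, vanishing at a smooth point $q_n\in J$. Note that
\begin{equation}\label{diff}
\mcO_J(q_n-q_m)\cong\eta^{n-m}.
\end{equation}

\begin{lem}\label{system}
For every $n\geq0$, some member of $L_n$ does not contain $J$. Every smooth member of $L_n$ is connected of genus $n$, and meets $J$ only at $q_n$, transversally.
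\end{lem}
\begin{proof}
This is clear for $L_0=\{E\}$, and $H^1(S,\mcO_S(E))=0$. For $n\geq1$, the sequences
$$0\lra\mcO_S((n-1)J+E)\lra\mcO_S(nJ+E)\lra\mcO_J(q_n)\lra0$$
show inductively that $H^1(S,\mcO_S(nJ+E))=0$ and that the section of $\mcO_J(q_n)$ lifts to $S$. Any $C\in L_n$ is connected, because $H^1(S,\mcO_S(-C))$ is dual to $H^1(S,\mcO_S((n-1)J+E))=0$. The rest follows from adjunction and $C\cdot J=1$.
\end{proof}

Now let $(C,p)$ be a smooth connected pointed curve over an algebraically closed field. Let $V$ be a finite-dimensional space of rational functions on $C$, and $W$ a finite-dimensional space of rational differentials. We call $(V,W)$ \emph{admissible} if $s\theta$ is regular on $C\setminus\{p\}$ for all $s\in V$ and $\theta\in W$. We write $T(V,W)\subset V\otimes W$ for the span of the tensors $s\otimes\theta$ such that $s\theta$ is regular at $p$ as well.

\begin{defin}\label{pointed}
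The pair $(C,p)$ satisfies the \emph{pointed Petri condition} if the multiplication map $T(V,W)\to H^0(C,\omega_C)$ is injective for every admissible $(V,W)$.
\end{defin}

Suppose that $\{s_i\}$ and $\{\theta_j\}$ are bases of $V$ and $W$, each consisting of elements with distinct orders at $p$. The order of a linear combination is then the least order of its non-zero terms. Hence
\begin{equation}\label{basis}
\bigl\{s_i\otimes\theta_j:\ \ord_p(s_i\theta_j)\geq0\bigr\}\quad\text{is a basis of } T(V,W).
\end{equation}

\begin{lem}\label{conseq}
Let $(C,p)$ have genus $n$ and satisfy the pointed Petri condition. Then $C$ is Brill-Noether-Petri general, and $H^0(C,\omega_C(-np))=0$.
\end{lem}
\begin{proof}
For $L=\mcO_C(Z)$, take $V=H^0(\mcO_C(Z))$ and $W=H^0(\omega_C(-Z))$. Then $T(V,W)=V\otimes W$, so $\mu_{0,L}$ is injective. Next, suppose $0\neq\alpha\in H^0(\omega_C(-np))$. By Riemann-Roch there is a non-constant $u\in H^0(\mcO_C(np))$. For $V=\langle1,u\rangle$ and $W=\langle\alpha,u\alpha\rangle$, the non-zero tensor $u\otimes\alpha-1\otimes u\alpha$ lies in $T(V,W)$ and multiplies to zero, a contradiction.
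\end{proof}

\section{A general Du Val curve satisfies the Petri condition.}

Here is the inductive step. Let $k$ be an algebraically closed field of characteristic zero and let $n\geq1$. Let $\X\to\Spec k[[t]]$ be a flat projective family of curves, with $\X$ regular, whose geometric generic fibre $C$ is smooth and connected. Assume that the special fibre is $D+J$, where $D$ is smooth and connected of genus $n-1$, $J$ is integral of arithmetic genus one, and the two meet transversally at a single point $q$. Let $P$ be a section passing through a point $p\in J\setminus\{q\}$.

\begin{prop}\label{tail}
Suppose that $\mcO_J(m(q-p))$ is non-trivial for $m=1,\dots,n$. If $(D,q)$ satisfies the pointed Petri condition, so does $(C,P)$.
\end{prop}

\begin{proof}
Let $(V,W)$ be an admissible pair on $(C,P)$. It is defined over a finite extension $K=k((\tau))$ of $k((t))$, and we regard $V$ and $W$ as $K$-vector spaces. Put $R=k[[\tau]]$. The pulled back family $\X_R$ is smooth over $R$ along $D\setminus\{q\}$, so its local ring at the generic point of $D$ is a discrete valuation ring with uniformizer $\tau$. Call a rational function or relative differential $\alpha$ \emph{normalized} if it has neither a zero nor a pole along $D$. In that case let $\bar\alpha\neq0$ denote its restriction to $D$. Any $\alpha\neq0$ becomes normalized after multiplication by a unique power of $\tau$.

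\vskip 4pt
\noindent\emph{Step 1. Let $\alpha$ be a normalized differential, regular on $C\setminus\{P\}$, and let $m=\ord_P\alpha\in\mathbb Z$. Then $\bar\alpha$ is regular on $D\setminus\{q\}$ and
\begin{equation}\label{drop}
\ord_q\bar\alpha\geq m-2,
\end{equation}
with equality only if $\mcO_J(m(q-p))$ is trivial.}
\vskip 2pt

Let $\omega_\X$ be the relative dualizing sheaf, and let $\N$ be the pull-back to $\X_R$ of the line bundle $\omega_\X\bigl(-mP+(1-m)J\bigr)$. The bundle $\omega_\X$ restricts to $\omega_D(q)$ on $D$ and to $\mcO_J(q)$ on $J$, while $\mcO_\X(J)$ restricts to $\mcO_D(q)$ and $\mcO_J(-q)$. Therefore
$$\N|_C=\omega_C(-mP),\qquad \N|_D=\omega_D((2-m)q),\qquad \N|_J\cong\mcO_J(m(q-p)).$$
Choose $e$ such that $\beta=\tau^e\alpha$ lies in the finite $R$-module $H^0(\X_R,\N)$ and is not divisible by $\tau$ in it. Then $\beta$ does not vanish identically on $D+J$. If it vanished on $D$, then $\beta|_J$ would be a section of a degree zero bundle with a zero at $q$, so it would vanish on $J$ too. Hence $\beta|_D\neq0$. This means that $e=0$ and that $\bar\alpha$ is a section of $\omega_D((2-m)q)$, which gives (\ref{drop}). If equality holds, then $\beta(q)\neq0$, so the degree zero bundle $\N|_J$ has a non-zero section and is trivial.

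\vskip 4pt
\noindent\emph{Step 2. The space $V$ has a normalized basis $s_1,s_2,\dots$ such that $\ord_Ps_1>\ord_Ps_2>\cdots$ and the $\bar s_i$ are linearly independent over $k$. The space $W$ has a basis $\theta_1,\theta_2,\dots$ with the same properties.}
\vskip 2pt

Start from any normalized basis with decreasing orders, and treat its elements in turn. If $\bar s_i=\sum_{l<i}c_l\bar s_l$ with $c_l\in k$, replace $s_i$ by $s_i-\sum_{l<i}c_ls_l$ and normalize again. This does not change $\ord_Ps_i$. The process stops, since otherwise, $R$ being complete, $s_i$ would be an $R$-linear combination of $s_1,\dots,s_{i-1}$. The same argument applies to $W$.

\vskip 4pt
\noindent\emph{Step 3. Among the products $s_i\theta_j$ that are regular on $C$, at most one restricts to a differential with a pole on $D$.}
\vskip 2pt

Put $m_{ij}=\ord_P(s_i\theta_j)$ and $\bar m_{ij}=\ord_q(\bar s_i\bar\theta_j)$. Call $(i,j)$ \emph{exceptional} if $m_{ij}\geq0>\bar m_{ij}$. The differential $\bar s_i\bar\theta_j$ is regular away from $q$, so by the residue theorem it cannot have a simple pole at $q$. By (\ref{drop}), an exceptional pair therefore has $m_{ij}=0$ and $\bar m_{ij}=-2$.

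Suppose that $(i,j)$ and $(i',j')$ are distinct exceptional pairs. The $\theta$'s have distinct orders, so $i\neq i'$, say $i<i'$. Then $m:=m_{ij'}>m_{i'j'}=0$. From $(s_i\theta_{j'})(s_{i'}\theta_j)=(s_i\theta_j)(s_{i'}\theta_{j'})$ we get
$$m_{ij'}+m_{i'j}=0,\qquad \bar m_{ij'}+\bar m_{i'j}=-4.$$
So (\ref{drop}) is an equality for both $s_i\theta_{j'}$ and $s_{i'}\theta_j$. By Step 1 the bundle $\mcO_J(m(q-p))$ is trivial, whence $m\geq n+1$. But then $\bar s_i\bar\theta_{j'}$ vanishes at $q$ to order $m-2\geq n-1$. As $D$ has genus $n-1$, this contradicts Lemma \ref{conseq}.

\vskip 4pt

We can now conclude. By Step 1, the spans of the $\bar s_i$ and of the $\bar\theta_j$ form an admissible pair on $(D,q)$, and by Step 2 the tensors $\bar s_i\otimes\bar\theta_j$ are linearly independent. Consider the differentials $\bar s_i\bar\theta_j$ with $m_{ij}\geq0$. Those that are regular on $D$ are linearly independent, by the hypothesis on $(D,q)$. By Step 3 there is at most one more, and it has a pole. So they are all linearly independent over $k$.

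A non-trivial $K$-linear relation among the corresponding $s_i\theta_j$ could be scaled to have coefficients in $R$, not all divisible by $\tau$, and then restricted to $D$. Hence no such relation exists. By (\ref{basis}), multiplication is injective on $T(V,W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k_0=\mathbb C$, and let $k_n$ be an algebraic closure of $k_{n-1}((t))$. We show by induction on $n\leq g$ that $L_n$ has a smooth member $C_n$, defined over $k_n$, such that $(C_n,q_n)$ satisfies the pointed Petri condition. For $n=0$ take $C_0=E\cong\PP^1$. It has no non-zero regular differentials, so every $T(V,W)$ is zero.

Let $n\geq1$ and $D=C_{n-1}$. Let $h$ and $d$ be equations of $J$ and $D$, and let $f$ be an equation of a member of $L_n$ not containing $J$. Set
$$\X:=\{hd+tf=0\}\subset S\times\Spec k_{n-1}[[t]].$$
The special fibre is $D+J$, and its components meet transversally at $q:=q_{n-1}$. The constant section $P$ through $p:=q_n$ lies in $\X$. By (\ref{diff}) we have $\mcO_J(p-q)\cong\eta$, so $p\neq q$. Thus the singular points of $D+J$ lie in $J\setminus\{p\}$, where $f$ does not vanish. It follows that $\X$ is regular along its special fibre, and hence everywhere. The geometric generic fibre $C_n$ is therefore smooth, and it is connected by Lemma \ref{system}. By $(H_g)$, Proposition \ref{tail} applies and completes the induction.

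By Lemma \ref{conseq}, the curve $C_g$ is Brill-Noether-Petri general. It remains to recall the standard fact that this is an open condition. Over the open set of smooth members of $L_g$, the pairs $(C,L)$ with $\ker\mu_{0,L}\neq0$ are the geometric points of a closed subset of the relative Picard scheme. Indeed, for $Z=Nq_g$ with $N\gg0$, this kernel is the kernel of a map of vector bundles defined on $H^0(L(Z))\otimes H^0(\omega_C\otimes L^{-1}(Z))$, whose three components are multiplication and the restriction of either factor to $Z$. Only the degrees $0,\dots,2g-2$ matter, and in each degree the Picard scheme is proper over the base. So the smooth Brill-Noether-Petri general curves form an open subset of $L_g$. This subset has a $k_g$-valued point, and is therefore non-empty.
\end{proof}

\section{Every smooth Du Val curve is Brill-Noether general}

This section is independent of the previous one. We lift a rank one matrix from the curve to the surface and take its determinant, as in Dixon's construction of determinantal equations \cite{Dix}. When $J$ is smooth, the restriction of this determinant to $J$ is Frobenius' elliptic Cauchy determinant \cite{Fro}. We only need to know that it is non-zero, and we check this directly.

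\begin{prop}\label{weight}
Assume $(H_g)$, and let $C\in L_g$ be smooth. Suppose that $s_1,\dots,s_r\in H^0(L)$ and $\theta_1,\dots,\theta_r\in H^0(\omega_C\otimes L^{-1})$ vanish at $q_g$ to orders $a_1<\cdots<a_r$ and $b_1<\cdots<b_r$. Then $\sum_i(a_i+b_i+1)\leq g$.
\end{prop}

\begin{proof}
Let $f$ and $h$ be equations of $C$ and $J$. Note that $nJ+E$ is not effective for $n<0$, since its intersection with $\ell$ is negative.

As $H^1(S,K_S)=0$, the differential $s_i\theta_j$ extends to a section of $K_S+C\sim(g-1)J+E$. Write this section as $h^cB_{ij}$ with $B_{ij}|_J\neq0$. Then $0\leq c\leq g-1$, and $B_{ij}|_J$ vanishes only at $q_{g-1-c}$, which differs from $q_g$ by $(H_g)$. Since $C$ is transversal to $J$ at $q_g$, we obtain $c=a_i+b_j$. In particular $a_i+b_j<g$.

The matrix $(B_{ij})$ has rank one along $C$. So its minor with rows $I$ and columns $I'$, of size $\nu\geq1$, has the form $f^{\nu-1}\Delta_{I,I'}$. Here $\Delta_{I,I'}$ is a section of
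$$\bigl(g-w(I,I')\bigr)J+E,\qquad\text{where}\quad w(I,I')=\nu+\sum_{i\in I}a_i+\sum_{j\in I'}b_j.$$
We claim that $\Delta_{I,I'}|_J\neq0$. For $\nu=r$ this gives $w(I,I')\leq g$, which is the assertion.

The claim holds for $\nu=1$, and we proceed by induction. If $\Delta_{I,I'}|_J=0$, the adjugate of the submatrix in question has rank at most one along $J$. Choose $i\neq i'$ in $I$ and $j\neq j'$ in $I'$, and write $\Delta^{ij}=\Delta_{I\setminus\{i\},I'\setminus\{j\}}$. Since $f|_J\neq0$, we get
$$\Delta^{ij}\Delta^{i'j'}=\Delta^{ij'}\Delta^{i'j}\quad\text{on } J.$$
By induction, $\Delta^{ij}|_J$ vanishes exactly at $q_{e+a_i+b_j}$, where $e=g+1-w(I,I')$, and similarly for the other three factors. Hence $q_{e+a_i+b_j}$ equals $q_{e+a_i+b_{j'}}$ or $q_{e+a_{i'}+b_j}$. By (\ref{diff}), either $\eta^{b_j-b_{j'}}$ or $\eta^{a_i-a_{i'}}$ is trivial. Both exponents are non-zero and less than $g$ in absolute value, contradicting $(H_g)$.
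\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
We must show that $h^0(L)\,h^1(L)\leq g$ for every $L$. By Serre duality we may assume $1\leq r=h^0(L)\leq r'=h^1(L)$. We can then choose the sections in Proposition \ref{weight} so that $a_i\geq i-1$ and $b_i\geq r'-r+i-1$. This gives $g\geq r^2+r(r'-r)=rr'$.
\end{proof}

\section{Nine explicit points}

We take the points of \cite[Section 5]{ABFS} on the elliptic curve $J:y^2=x^3+17$, namely
$$p_1=(-2,3),\quad p_2=(-1,-4),\quad p_3=(2,5),\quad p_4=(4,9),\quad p_5=(52,375),$$
$$p_6=(5234,378661),\quad p_7=(8,-23),\quad p_8=(43,282),\quad p_9=\Bigl(\frac14,-\frac{33}{8}\Bigr).$$
(The last digit of the ordinate of $p_6$ is missing in \cite{ABFS}.)

\begin{proof}[Proof of Corollary \ref{rational}]
With the flex at infinity as origin, $\eta$ corresponds to the point $-(p_1+\cdots+p_9)$ of $J(\mathbb Q)$. We must show that this point has infinite order. At an odd prime of good reduction, the reduction map is a homomorphism and is injective on rational torsion \cite[Chapter VII]{Sil}. As observed in \cite{ABFS}, the groups $J(\mathbb F_5)$ and $J(\mathbb F_7)$ have orders $6$ and $13$, so $J(\mathbb Q)$ is torsion free. Modulo $5$ the nine points become
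$$(3,3),\ (4,1),\ (2,0),\ (4,4),\ (2,0),\ (4,1),\ (3,2),\ (3,2),\ (4,4).$$
Thus $p_1+p_7$, $p_2+p_4$, $p_3+p_5$ and $p_6+p_9$ reduce to zero, and the sum of all nine points reduces to $(3,2)\neq0$. Hence $(H_g)$ holds for every $g$. Finally, $L_g$ is a projective space over $\mathbb Q$, so the non-empty open subset given by Theorem \ref{main} contains a rational point.
\end{proof}

\end{document}
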